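\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\mt}{{\rm mt}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}

\begin{document}

\title{A criterion for ``$\aleph_1<\cf(\gm)<\gm$''}
\author{Claude}
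\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gm$ be the first cardinal at which Martin's Axiom fails. Kunen showed
that $\gm$ may be singular of cofinality $\aleph_1$. We reduce the case of
larger cofinalities to cardinal arithmetic. Suppose that
$\aleph_1<\cf(\theta)<\theta=\theta^{\aleph_0}$ and $2^\theta=\theta^+$. Then
some ccc forcing notion makes $\gm=\theta$ if and only if unboundedly many
$\mu<\theta$ of cofinality $\aleph_1$ have meeting number above $\theta$. The
forcing construction rests on a new preservation theorem for gaps.
\end{abstract}

\maketitle

\section{Introduction}

Which cardinals can be $\gm$, the least $\lambda$ such that
${\bf MA}_\lambda$ fails? For $\sigma$--centered forcing notions the
corresponding cardinal is $\gp$ (Bell \cite{Bell}). It is regular, and it
equals $\gt$ by the theorem of Malliaris and Shelah \cite{MS}, which builds on
Shelah's analysis of cuts in \cite{Sh885}. For $\gm$ even the possible
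cofinalities are not known. Fremlin and Miller proved that
$\cf(\gm)>\aleph_0$ (see \cite[41C]{Fre}), and Kunen \cite{Ku} forced $\gm$ to
be any prescribed singular cardinal of cofinality $\aleph_1$. The case
$\aleph_1<\cf(\gm)<\gm$ was left open. Landver \cite{La} describes the
obstacles to extending Kunen's argument.

We show that this case is governed by pcf theory. For singular $\mu$ of
cofinality $\aleph_1$, let $\mt(\mu)$ be the least size of a family of subsets
of $\mu$, each of size $<\mu$, such that every uncountable subset of $\mu$ has
uncountable intersection with a member of the family. Our main result is
Corollary \ref{main}: if $\aleph_1<\cf(\theta)<\theta=\theta^{\aleph_0}$ and
$2^\theta=\theta^+$, then
\[\gm=\theta\mbox{ in some ccc extension}\quad\Longleftrightarrow\quad
\sup\{\mu<\theta:\mt(\mu)>\theta\}=\theta.\]

The principal contribution is the implication from right to left, Theorem
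\ref{force}, which is a method for forcing $\aleph_1<\cf(\gm)<\gm$. As in
\cite{Ku}, we preserve a gap of size $\theta$ whose smaller parts are split,
and we destroy the ccc of the forcing notions that endanger it. When
$\cf(\theta)>\aleph_1$, the fact that the gap is unsplit is too weak an
induction hypothesis. We replace it by a system of countable labels on all
reals, resembling the weak Freese--Nation mappings of \cite{FKS}. The last
section proves that large meeting numbers are also necessary.

We stop short of an outright consistency proof. The condition on the right is
a strong failure of Shelah's weak hypothesis \cite{Sk}, so it requires large
cardinals. Gitik \cite{Gi} has constructed models in which the weak
hypothesis fails at various cofinalities, but we do not know whether our
condition can hold together with $\theta^{\aleph_0}=\theta$. Any model of
these two statements yields a model of $\aleph_1<\cf(\gm)<\gm$. Equivalently,
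a ZFC proof that $\gm$ is regular or of cofinality $\aleph_1$ would prove a
case of the weak hypothesis for meeting numbers.
\medskip

\noindent{\bf Notation}\qquad In forcing, a stronger condition is the larger
one.
\begin{enumerate}
\item A {\em real\/} is a subset of $\omega$, and $x\subseteq^* y$ means that
$x\setminus y$ is finite. A real $x$ is a {\em cover\/} of a family $B$ of
reals if $b\subseteq^* x$ for all $b\in B$.
\item A set of conditions is {\em centered\/} if each of its finite subsets
has an upper bound.
\item Throughout, $\theta$ is a singular cardinal and
$\kappa=\cf(\theta)>\aleph_1$.
\end{enumerate}

\section{Meeting numbers and covers}

The following is a variant of the meeting numbers studied in \cite{Ma}.

\begin{definition}
A family $\cS$ {\em meets\/} a set $X$ if every uncountable subset of $X$ has
uncountable intersection with some member of $\cS$. For a singular cardinal
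$\mu$ of cofinality $\aleph_1$, $\mt(\mu)$ is the least size of a family
$\cS\subseteq[\mu]^{<\mu}$ which meets $\mu$. We use this notation only for
such $\mu$.
\end{definition}

\begin{proposition}
\label{meet}
\begin{enumerate}
\item Forcing with a ccc forcing notion does not change $\mt(\mu)$.
\item If $\{\mu<\theta:\mt(\mu)>\theta\}$ is bounded in $\theta$, then there
is $\chi<\theta$ such that every set of size $<\theta$ is met by a family of
at most $\theta$ of its subsets, each of size at most $\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Since $\cf(\mu)>\aleph_0$, every name for a member of $[\mu]^{<\mu}$
is forced to be included in a fixed ground model member of $[\mu]^{<\mu}$.
Hence $\mt(\mu)$ does not decrease. Conversely, let $\cS$ meet $\mu$ and let
$p$ force that $\dot Y\subseteq\mu$ is uncountable. Choose distinct
$\alpha_\xi$ and $p_\xi\geq p$ forcing $\alpha_\xi\in\dot Y$, for
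$\xi<\omega_1$. Some $S\in\cS$ contains uncountably many $\alpha_\xi$. By the
ccc, some extension of $p$ forces uncountably many of the corresponding
$p_\xi$ into the generic filter. So $\cS$ still meets $\mu$.

(2)\quad Let $\chi\geq\aleph_1$ be a bound, and argue by induction on
cardinals $\mu\in(\chi,\theta)$. The set $\mu$ is met by at most $\theta$ sets
of size $<\mu$. This holds by assumption if $\cf(\mu)=\aleph_1$, and otherwise
the proper initial segments will do. Apply the induction hypothesis to each of
these sets.
\end{proof}

\begin{remark}
\label{pcf}
Suppose that $\langle\lambda_j:j<\omega_1\rangle$ is an increasing sequence of
uncountable regular cardinals with limit $\mu$, whose product has true
cofinality $\lambda$ modulo the bounded ideal. Then $\mt(\mu)\geq\lambda$.
Indeed, given fewer than $\lambda$ sets $S\in[\mu]^{<\mu}$, consider the range
of an injective member of the product which eventually dominates all the
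functions $j\mapsto\sup(S\cap\lambda_j)$. In the other direction,
$\mt(\mu)\leq{\rm cov}(\mu,\mu,\aleph_2,\aleph_1)\leq\pp(\mu)$ by
\cite[II, 5.4]{CA}.
\end{remark}

\begin{definition}
Fix a partition $\langle I_k:k<\omega\rangle$ of $\omega$ into consecutive
finite intervals.
\begin{enumerate}
\item For a real $x$ let $x(k)=x\cap I_k$, $x\rest n=\bigcup_{k<n}x(k)$ and
$x^{[n]}=x\setminus(x\rest n)$.
\item A {\em constraint\/} is a sequence $K=\langle K_k:k<\omega\rangle$,
where $K_k\subseteq\cP(I_k)$ is nonempty and closed under subsets. We write
$x\models_n K$ if $x(k)\in K_k$ for all $k\geq n$.
\item For a set $\cH$ of constraints, $x$ is {\em $\cH$--thin\/} if
$(\forall K\in\cH)(\exists n)(x\models_n K)$.
\end{enumerate}
\end{definition}

The demand $x\subseteq^* w$ is expressed by the constraint $K_k=\cP(w(k))$.
The next lemma is a form of the usual argument for splitting a gap.

\begin{lemma}
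\label{split}
Let $B$ be a set of reals and $\cH$ a set of constraints, both of size
$<\gm$. Assume that for all finite $B_\xi\subseteq B$ and $G_\xi\subseteq\cH$
($\xi<\omega_1$) there is a real which is a $G_\xi$--thin cover of $B_\xi$
for uncountably many $\xi$. Then $B$ has an $\cH$--thin cover.
\end{lemma}

\begin{proof}
A condition is a tuple $(n,s,b,G)$, where $s\subseteq\bigcup_{k<n}I_k$, $b$ is
a finite union of members of $B$, $G\subseteq\cH$ is finite, and
$b\models_n K$ for $K\in G$. A condition $(n',s',b',G')$ is stronger if
$n'\geq n$, $s'\rest n=s$, $b'\supseteq b$, $G'\supseteq G$, and
$b(k)\subseteq s'(k)\in K_k$ for $n\leq k<n'$ and $K\in G$. (The inclusion
$b(k)\subseteq s'(k)$ is required also when $G=\emptyset$.)

By the assumption for constant sequences, finite unions from $B$ are
$\cH$--thin. So we may increase $n$, $b$ and $G$ at will, extending $s$ by the
old $b$. A filter meeting the resulting dense sets gives the required cover.

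Given $\aleph_1$ conditions, the assumption provides $x$ and $N$ such that
uncountably many of them satisfy $b^{[N]}\subseteq x$ and $x\models_N K$ for
all $K\in G$. Any two of these with the same $n$, $s$ and $b\rest N$ are
compatible. So the forcing notion is ccc.
\end{proof}

\section{Forcing $\gm=\theta$}

\begin{theorem}
\label{force}
Let $\lambda>\theta$ be regular, $\lambda^{<\theta}=\lambda$, and
$\chi^{\aleph_0}<\lambda$ for all $\chi<\lambda$. Assume that
$\mt(\mu)\geq\lambda$ for unboundedly many $\mu<\theta$. Then some ccc forcing
notion forces $\gm=\theta$.
\end{theorem}

We keep these assumptions throughout the section. Fix cardinals
$\langle\mu_{\beta,\rho}:\beta<\kappa,\ \rho<\omega_1\rangle$, increasing
lexicographically and cofinal in $\theta$, with
$\mt(\mu_{\beta,\rho})\geq\lambda$. Put $\theta_\beta=\mu_{\beta,0}$.

We first add the gap. Let $\Lambda$ consist of symbols $b_\alpha$
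($\alpha<\theta$), $c_\delta$ ($\delta<\kappa$) and $t_i$ ($i<\omega_1$),
partially ordered by
\[b_\alpha\prec c_\delta\mbox{ if }\alpha<\theta_\delta,\qquad
b_\alpha,c_\delta\prec t_i,\qquad t_j\prec t_i\mbox{ if }i<j.\]

\noindent{\bf A condition in $\bbP_\Lambda$} is
$p=(n^p,D^p,\langle s^p_u:u\in D^p\rangle)$, where $D^p\subseteq\Lambda$ is
finite and $s^p_u\subseteq n^p<\omega$.

\noindent{\bf The order} is given by $p\leq q$ if and only if $n^p\leq n^q$,
$D^p\subseteq D^q$, $s^q_u\cap n^p=s^p_u$ for $u\in D^p$, and
$s^q_u\setminus n^p\subseteq s^q_v$ whenever $u\prec v$ are in $D^p$.
\smallskip

This forcing notion is ccc by the $\Delta$--system lemma. For
$\Lambda'\subseteq\Lambda$, restriction to $\Lambda'$ is a projection onto the
complete suborder $\bbP_{\Lambda'}$. [Why? If $r\in\bbP_{\Lambda'}$ extends
$p\rest\Lambda'$, then for $u\in D^p\setminus\Lambda'$ continue $s^p_u$ on
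$[n^p,n^r)$ by $\bigcup\{s^r_v:v\in D^p\cap\Lambda',\ v\prec u\}$. This gives
a common extension of $p$ and $r$.]

Let $V_0$ be the extension by $\bbP_\Lambda$, and denote the generic reals by
the same symbols. Thus $u\prec v$ implies $u\subseteq^* v$.

\begin{definition}
Let $W$ be a ccc extension of $V_0$, possibly $V_0$ itself.
\begin{enumerate}
\item A real $h$ is {\em admissible\/} if $h\subseteq^* t_i$ for all
$i<\omega_1$. For a real $g$ let $Z(g)=\{\alpha<\theta:b_\alpha\subseteq^*g\}$.
\item A {\em labeling of $W$} is an assignment, belonging to $W$, of
\begin{itemize}
\item a countable set $F(h)\subseteq\kappa$ and an ordinal
$\sigma(h)<\omega_1$ to every admissible $h$, and
\item a countable set $F_{\beta,\rho}(g)\subseteq\kappa$ to every real $g$,
$\beta<\kappa$ and $\rho<\omega_1$,
\end{itemize}
such that for every $g$, every admissible $h$ and all $\beta,\rho$,
\[(\boxtimes)\qquad g\subseteq^* h\ \wedge\ |Z(g)|\geq\mu_{\beta,\rho}\ \wedge\
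\rho>\sigma(h)\quad\Longrightarrow\quad
F_{\beta,\rho}(g)\cap F(h)\not\subseteq\beta.\]
\end{enumerate}
\end{definition}

\begin{proposition}
\label{upper}
If $W$ has a labeling, then $\gm\leq\theta$ in $W$.
\end{proposition}

\begin{proof}
As $\kappa>\aleph_1$, any $\aleph_1$ of the $b_\alpha$ are covered by one of
the admissible reals $c_\delta$. If $\gm>\theta$, then Lemma \ref{split} gives
an admissible $h$ with $Z(h)=\theta$. By $(\boxtimes)$ with $g=h$, the
countable set $F(h)$ is unbounded in $\kappa$, a contradiction.
\end{proof}

\begin{lemma}
\label{base}
$V_0$ has a labeling.
\end{lemma}

\begin{proof}
For each real $x$ choose a countable $\Lambda_x\subseteq\Lambda$ in the ground
model and a $\bbP_{\Lambda_x}$--name $\dot x$ for $x$. Put $\sigma(x)=0$ and
$F(x)=F_{\beta,\rho}(x)=\{\delta:c_\delta\in\Lambda_x\}$.

Let $g,h,\beta,\rho$ satisfy the premise of $(\boxtimes)$. Since $\rho>0$,
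there is $\alpha\in Z(g)\setminus\theta_\beta$ with
$b_\alpha\notin\Lambda_g$. Let $i$ be above all $j$ with $t_j\in\Lambda_h$.
Take $p$ with $b_\alpha,t_i\in D^p$ which, for $n=n^p$, forces
\[b_\alpha\setminus n\subseteq\dot g,\qquad \dot g\setminus n\subseteq\dot h,
\qquad \dot h\setminus n\subseteq t_i.\]
For an upward closed $U\subseteq D^p$, let $p[U]$ be the extension of $p$ of
length $n+1$ which puts $n$ into $s_u$ exactly for $u\in U$. Let $U_0,U_1,U_2$
be the upward closures in $D^p$ of $\{b_\alpha\}$, $U_0\cap\Lambda_g$ and
$U_1\cap\Lambda_h$, respectively.

The condition $p[U_0]$ forces $n\in\dot g$. It has the same restriction to
$\Lambda_g$ as $p[U_1]$, so $p[U_1]$ forces $n\in\dot g$, and hence
$n\in\dot h$. In the same way $p[U_2]$ forces $n\in\dot h$, and hence
$n\in t_i$. Thus $t_i\in U_2$, so
$b_\alpha\preceq u\preceq v\preceq t_i$ for some $u\in\Lambda_g$ and
$v\in\Lambda_h$. By the choice of $\alpha$ and $i$, we must have
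$u=v=c_\delta$ for some $\delta$. Then $\theta_\beta\leq\alpha<\theta_\delta$,
so $\delta$ is a common label above $\beta$.
\end{proof}

Next we single out the forcing notions to be avoided. The definition is a form
of Yorioka's anti--rectangle refining property \cite{Yo}, and Lemma
\ref{fragile} is our version of the dichotomy used by Kunen.

\begin{definition}
A forcing notion is {\em fragile\/} if it has conditions
$\langle q_\xi:\xi<\omega_1\rangle$ such that any uncountable
$S,S'\subseteq\omega_1$ have uncountable subsets $T\subseteq S$,
$T'\subseteq S'$ with $q_\xi\perp q_{\xi'}$ for all $\xi\in T$, $\xi'\in T'$.
\end{definition}

\begin{lemma}
\label{fragile}
Let $\bbQ$ be a ccc forcing notion in a model $W$.
\begin{enumerate}
\item If $\bbQ$ is fragile, then some ccc forcing notion of size $\aleph_1$
which is not fragile adds an uncountable antichain to $\bbQ$.
\item Suppose that $\bbQ$ is not fragile and $H\subseteq\bbQ$ is generic. In
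$W[H]$, let $g_\xi\subseteq^* x\subseteq^* h_\xi$ for $\xi<\omega_1$, where
each $g_\xi$ and each $h_\xi$ belongs to $W$. Then there is $y\in W$ such that
$g_\xi\subseteq^* y$ for uncountably many $\xi$, and $y\subseteq^* h_\xi$ for
uncountably many $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Let $\langle q_\xi:\xi<\omega_1\rangle$ witness fragility. Let $\bbR$
consist of the finite $s\subseteq\omega_1$ such that $q_\xi\perp q_{\xi'}$ for
distinct $\xi,\xi'\in s$, ordered by inclusion. Given $s_\iota\in\bbR$
($\iota<\omega_1$), pass to a $\Delta$--system with tails of a fixed size $r$.
Apply fragility once for each of the $r^2$ pairs of positions in the tails.
This gives uncountable $S,S'$ such that $s_\iota\cup s_{\iota'}\in\bbR$ for all
$\iota\in S$, $\iota'\in S'$. Hence $\bbR$, and its part above any condition,
is ccc and not fragile. Since all singletons are conditions, some condition
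forces that the union of the generic filter is uncountable. Force above it.

(2)\quad After finite changes we may assume that
$g_\xi\subseteq x\subseteq h_\xi$. Suppose that $q$ forces this for names
$\dot g_\xi,\dot x,\dot h_\xi$, and forces that there is no $y$ as required.
In $W$ choose $q_\xi\geq q$ deciding $\dot g_\xi=g'_\xi$ and
$\dot h_\xi=h'_\xi$. We show that these conditions witness fragility.

Let $S,S'$ be uncountable. Discarding countably many indices, assume that
every integer in some $g'_\xi$ ($\xi\in S$) is in uncountably many of them, and
that every integer missing from some $h'_{\xi'}$ ($\xi'\in S'$) is missing
from uncountably many of them. If there is
$k\in g'_\xi\setminus h'_{\xi'}$ with $\xi\in S$, $\xi'\in S'$, take
$T=\{\zeta\in S:k\in g'_\zeta\}$ and $T'=\{\zeta\in S':k\notin h'_\zeta\}$.

Otherwise $y=\bigcup_{\xi\in S}g'_\xi$ is included in $h'_{\xi'}$ for all
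$\xi'\in S'$. So $q$ forces that one of the sets
$\{\xi\in S:q_\xi\in\dot H\}$, $\{\xi\in S':q_\xi\in\dot H\}$ is countable. By
the ccc there is $\xi^*<\omega_1$ such that $q$ forces that one of them is
included in $\xi^*$. Take $T=S\setminus\xi^*$ and $T'=S'\setminus\xi^*$.
\end{proof}

\begin{lemma}
\label{succ}
Let $W$ be a ccc extension of $V_0$ in which $2^{\aleph_0}<\lambda$. In $W$,
let $\bbQ$ be ccc, not fragile, and of size $<\theta$. Then every labeling of
$W$ extends to a labeling of the generic extension $W[H]$.
\end{lemma}

\begin{proof}
Work in $W[H]$. Call a real {\em old\/} if it is in $W$, and {\em new\/}
otherwise.

\begin{claim}
\label{cl1}
For every admissible $h$ there are a countable $F'(h)\subseteq\kappa$ and
$\sigma'(h)<\omega_1$ which, used as $F(h)$ and $\sigma(h)$, satisfy
$(\boxtimes)$ for all old $g$ and all $\beta,\rho$.
\end{claim}

\begin{proof}[Proof of the Claim]
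If not, choose by induction on $\xi<\omega_1$ an old $g_\xi\subseteq^* h$,
$\beta_\xi<\kappa$ and $\rho_\xi>\xi$ such that
$|Z(g_\xi)|\geq\mu_{\beta_\xi,\rho_\xi}$ and the sets
$C_\xi=F_{\beta_\xi,\rho_\xi}(g_\xi)\setminus\beta_\xi$ are pairwise disjoint.
At step $\xi$ we use the failure of the pair
$(\bigcup_{\zeta<\xi}C_\zeta,\xi)$. Apply \ref{fragile}(2) to
$g_\xi\subseteq^* h\subseteq^* t_\xi$. The resulting old real $y$ is
admissible, because the $t_\xi$ decrease. By $(\boxtimes)$ in $W$, the
countable set $F(y)$ intersects $C_\xi$ whenever $\xi\geq\sigma(y)$ and
$g_\xi\subseteq^* y$. There are uncountably many such $\xi$, a contradiction.
\end{proof}

\begin{claim}
\label{cl2}
For all $g,\beta,\rho$ there is a countable $F'_{\beta,\rho}(g)\subseteq\kappa$
which, used as $F_{\beta,\rho}(g)$, satisfies $(\boxtimes)$ for all old
admissible $h$.
\end{claim}

\begin{proof}[Proof of the Claim]
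Suppose not, and let $\mu=\mu_{\beta,\rho}$. Then $|Z(g)|\geq\mu$, and we can
choose old admissible $h_\xi\supseteq^* g$ ($\xi<\omega_1$) such that
$\sigma(h_\xi)<\rho$ and the sets $F(h_\xi)\setminus\beta$ are pairwise
disjoint. Fix $X\subseteq Z(g)$ of size $\mu$. There are fewer than $\lambda$
old reals, and $\mt(\mu)\geq\lambda$ by \ref{meet}(1). So there is
$Y\subseteq X$ of size $\aleph_1$ such that
\[y\mbox{ old}\ \wedge\ |Z(y)|<\mu\quad\Longrightarrow\quad
Y\cap Z(y)\mbox{ is countable}.\]
Apply \ref{fragile}(2) to the reals $b_\alpha$ ($\alpha\in Y$) below $g$ and
the reals $h_\xi$ above $g$. We get an old $y$ such that $Y\cap Z(y)$ is
uncountable, and $y\subseteq^* h_\xi$ for uncountably many $\xi$. Hence
$|Z(y)|\geq\mu$. By $(\boxtimes)$ in $W$, the countable set
$F_{\beta,\rho}(y)$ intersects uncountably many of the sets
$F(h_\xi)\setminus\beta$, a contradiction.
\end{proof}

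It remains to deal with pairs of new reals. Fix $\zeta<\kappa$ with
$|\bbQ|<\theta_\zeta$. For a new admissible $h$ put
\[F(h)=F'(h)\cup\{\zeta\},\qquad \sigma(h)=\sigma'(h)+1.\]

Let $g$ be new, with name $\dot g$. For $q\in H$ the real
$g_q=\{k:q\Vdash k\in\dot g\}$ is old and included in $g$, and
$Z(g)=\bigcup_{q\in H}Z(g_q)$. Suppose that $\beta>\zeta$ and
$|Z(g)|\geq\mu_{\beta,\rho}$. For each $\rho'<\rho$ we have
$|\bbQ|<\mu_{\beta,\rho'}<\mu_{\beta,\rho}$, so there is $q(\rho')\in H$ with
$|Z(g_{q(\rho')})|\geq\mu_{\beta,\rho'}$. In this case put
\[F_{\beta,\rho}(g)=F'_{\beta,\rho}(g)\cup
\bigcup_{\rho'<\rho}F_{\beta,\rho'}(g_{q(\rho')}).\]
In all other cases put $F_{\beta,\rho}(g)=F'_{\beta,\rho}(g)\cup\{\zeta\}$.

Old reals keep their labels. So $(\boxtimes)$ holds if $g,h$ are both old, and
by the Claims it holds if exactly one is old. Suppose that both are new and the
premise of $(\boxtimes)$ holds. If $\beta\leq\zeta$, then $\zeta$ is a suitable
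common label. If $\beta>\zeta$, let $\rho'=\sigma(h)$, so that
$\sigma'(h)<\rho'<\rho$, and apply Claim \ref{cl1} to $g_{q(\rho')}$, $\beta$
and $\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
The arithmetical assumptions on $\lambda$ remain true in $V_0$. Over $V_0$ we
define a finite support ccc iteration
$\langle\bbP_\gamma:\gamma\leq\lambda\rangle$ with iterands of size $<\theta$,
and we write $V_\gamma$ for the extension by $\bbP_\gamma$. Using
$\lambda^{<\theta}=\lambda$, arrange that every nice name for a partial order
$\bbQ$ on a cardinal $<\theta$ is considered at cofinally many stages. At such
a stage:
\begin{itemize}
\item if $\bbQ$ is ccc and not fragile, we force with $\bbQ$;
\item if $\bbQ$ is ccc and fragile, we force as in \ref{fragile}(1);
\item otherwise we force trivially.
\end{itemize}
No iterand is fragile. For $\gamma<\lambda$, $\bbP_\gamma$ has a dense subset
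of size at most $\theta+|\gamma|$, so $2^{\aleph_0}<\lambda$ in $V_\gamma$.

A ccc forcing notion of size $<\theta$ in $V_\lambda$, together with fewer than
$\theta$ dense sets, appears in some $V_\gamma$ and is considered later. It is
ccc at that stage, and the second alternative cannot have been applied to it.
Thus $\gm\geq\theta$ in $V_\lambda$.

By Proposition \ref{upper} it suffices to construct, by induction on
$\gamma\leq\lambda$, names for labelings of $V_\gamma$ which extend one
another. Lemmas \ref{base} and \ref{succ} handle $0$ and successors. At limits
of uncountable cofinality no new reals appear, and we take the union.

Let $\gamma=\sup_m\gamma_m$ with $\langle\gamma_m:m<\omega\rangle$ increasing,
and let $G\subseteq\bbP_\gamma$ be the generic filter. For a real
$g\in V_\gamma\setminus\bigcup_m V_{\gamma_m}$ with name $\dot g$, let
\[g^m=\{k:(\exists p\in G\cap\bbP_{\gamma_m})
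(p\Vdash_{\bbP_\gamma}k\in\dot g)\}\in V_{\gamma_m}.\]
Then $g^m\subseteq g$. If $x\in\bigcup_m V_{\gamma_m}$ and $x\subseteq^* g$,
then $x\subseteq^* g^m$ for all large $m$. [Why? A condition of $G$ forcing
$\dot x\setminus n\subseteq\dot g$ has finite support.] In particular
$Z(g)=\bigcup_m Z(g^m)$. For such new reals $g$, and new admissible $h$, put
\[F_{\beta,\rho}(g)=\bigcup_m F_{\beta,\rho}(g^m),\qquad
F(h)=\bigcup_m F(h^m),\qquad \sigma(h)=\sup_m\sigma(h^m).\]
Assume the premise of $(\boxtimes)$. If $g$ is new, replace it by some $g^m$
with $|Z(g^m)|\geq\mu_{\beta,\rho}$; there is one since
$\cf(\mu_{\beta,\rho})>\aleph_0$. Then, if $h$ is new, replace it by some
$h^{m'}\supseteq^* g$. Now $(\boxtimes)$ at an earlier stage gives the
conclusion.
\end{proof}

\section{Thin covers and {\bf MA}}

In this section we prove the converse, which needs no assumption on powers.

\begin{theorem}
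\label{nec}
If $\gm=\theta$, then $\mt(\mu)>\theta$ for unboundedly many $\mu<\theta$.
\end{theorem}

Until the end of its proof we assume, towards contradiction, that $\gm=\theta$
and that $\chi$ is as in \ref{meet}(2). Let $J$ be a set of size $\chi$. The
plan is to replace each small family of reals by an object indexed by $J$, so
that $\kappa$ such families can be handled by one forcing notion of size
$<\theta$.

\begin{definition}
Let $\bar z=\langle z_t:t\in T\rangle$ be reals, with $T$ disjoint from $J$. An
{\em array over $\bar z$} is a family of reals
$\langle x_{i,t}:i\in J,\ t\in T\rangle$ such that $x_{i,t}\subseteq^* z_t$,
and for each $n$ the relation
\[i\sim_n i'\quad\Longleftrightarrow\quad
(\forall t\in T)(x_{i,t}\rest n=x_{i',t}\rest n)\]
has countably many classes.
\end{definition}

\begin{lemma}
\label{univ}
Let $|T|<\theta$, $|R|\leq\theta$, and let $x^\alpha$ ($\alpha\in R$) be arrays
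over $\bar z$. Then there are an array $x$ over $\bar z$ and functions
$n_\alpha:J\cup T\longrightarrow\omega$ such that
\[x^\alpha_{i,t}(k)\subseteq x_{i,t}(k)\quad\mbox{ whenever }\quad
k\geq\max(n_\alpha(i),n_\alpha(t)).\]
\end{lemma}

\begin{proof}
We may assume that $|R|<\theta$. Otherwise divide $R$ into $\kappa$ smaller
sets, apply this case to each, and apply it again to the $\kappa$ resulting
arrays.

\noindent{\bf A condition} $p$ consists of $n<\omega$, finite sets
$E\subseteq R$, $D\subseteq J$, $U\subseteq T$, and
\begin{itemize}
\item $u_i\in{}^n\omega$ for $i\in D$, and
$n_\alpha:D\cup U\longrightarrow\omega$ for $\alpha\in E$,
\item sets $\varphi_t(k,\ell)\subseteq I_k$ for $t\in U$, $k<n$, $\ell<\omega$,
all but finitely many of them empty.
\end{itemize}
For $\alpha\in E$, $i\in D$, $t\in U$ and $k\geq\max(n_\alpha(i),n_\alpha(t))$
we require:
\begin{enumerate}
\item[$(\circledast)$] $x^\alpha_{i,t}(k)\setminus z_t$ is included in
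$\varphi_t(k,u_i(k))$ if $k<n$, and is empty if $k\geq n$.
\end{enumerate}

\noindent{\bf The order:} $p\leq q$ if $q$ extends all the data of $p$, and
$\varphi^q_t(k,u^q_i(k))=\emptyset$ for $i\in D^p$, $t\in U^p$ and
$n^p\leq k<n^q$.
\smallskip

We may increase $n$, using empty values of $\varphi$. We may add a point to
$E$, $D$ or $U$, taking the new values of the functions $n_\alpha$ large. Given
a filter meeting these dense sets,
$x_{i,t}(k)=z_t(k)\cup\varphi_t(k,u_i(k))$ is as required. So it remains to
check the ccc.

Among $\aleph_1$ conditions we find $p,p'$ with the same $n$, agreeing on their
common data, and a bijection $i\mapsto i'$ from $D$ onto $D'$ which fixes
$D\cap D'$ and has the following property: $u_i=u_{i'}$, and for
$\alpha\in E\cap E'$ we have $n_\alpha(i)=n_\alpha(i')$ and $i\sim_n i'$ in the
array $x^\alpha$. Call a pair in $(D\cup D')\times(U\cup U')$ {\em mixed\/} if
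it is in neither $D\times U$ nor $D'\times U'$.

Choose $M\geq n$ such that $(x^\alpha_{i,t})^{[M]}\subseteq z_t$ for all
$\alpha,i,t$ occurring in the two conditions. Take the union of $p$ and $p'$,
give it length $M$, and let all undefined values of the $n_\alpha$ be $M$. For
$n\leq k<M$ make the numbers $u_i(k)$ pairwise distinct. Put
$\varphi_t(k,u_i(k))=I_k$ if $(i,t)$ is mixed, and let all other new values of
$\varphi$ be empty.

The only nontrivial case of $(\circledast)$ is that $\alpha\in E\cap E'$, $k<n$
and $(i,t)$ is mixed, say $i\in D\setminus D'$ and $t\in U'\setminus U$. It
follows from $(\circledast)$ for $\alpha,i',t$ in $p'$. So we have a common
extension.
\end{proof}

\begin{lemma}
\label{system}
Let $|B|,|T|<\theta$, and let $c$ and $z_t$ ($t\in T$) be covers of $B$. Then
there is an array $x$ over $\bar z$ with all $x_{i,t}\subseteq c$ such that,
for every $n:J\longrightarrow\omega$, some cover of $B$ is almost included in
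all the sets
\[w_t=\bigcup_{i\in J}(x_{i,t})^{[n(i)]}\qquad(t\in T).\]
\end{lemma}

\begin{proof}
We may assume that $B$ is closed under finite unions. Let $\cS$ be a family of
at most $\theta$ nonempty subsets of $B$ of size $\leq\chi$ which meets $B$ and
contains all singletons. List each $S\in\cS$ as $\{b^S_i:i\in J\}$. Then
$x^S_{i,t}=b^S_i$ is an array over $\bar z$. Take $x$ and $n_S$ from Lemma
\ref{univ}, and intersect all entries of $x$ with $c$.

Given $n$, the real
\[\bigcup_{i\in J}(b^S_i\cap c)^{[\max(n(i),n_S(i))]}\]
covers $S$, and from the interval $I_{n_S(t)}$ on it is included in $w_t$.
Every $\omega_1$--sequence from $B$ has uncountably many terms in a single
$S\in\cS$. So Lemma \ref{split} applies.
\end{proof}

\begin{lemma}
\label{comb}
Let $\cH$, $L$ and $T$ have size $<\theta$, where $\cH$ is a set of
constraints. Assume that
\begin{enumerate}
\item[(i)] for $\eta\in L$, $c_\eta$ is a cover of a family $B_\eta$ of size
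$<\theta$; we write $c_F=\bigcup_{\eta\in F}c_\eta$,
\item[(ii)] for $t\in T$, $L_t\subseteq L$ and $z_t$ is an $\cH$--thin cover of
$\bigcup_{\eta\in L_t}B_\eta$,
\item[(iii)] if $t\neq t'$, and $F\subseteq L_t\cap L_{t'}$ and
$F'\subseteq L_t$ are finite, then $c_F\cup(z_t\cap c_{F'})$ is $\cH$--thin.
\end{enumerate}
Then there are covers $x_\eta$ of $B_\eta$ and $\cH$--thin reals $y_t$ such
that $x_\eta\subseteq^* y_t$ whenever $\eta\in L_t$.
\end{lemma}

\begin{proof}
Let $x^\eta$ be the array given by Lemma \ref{system} for $B_\eta$, $c_\eta$
and $\langle z_t:\eta\in L_t\rangle$.

\noindent{\bf A condition} $p$ consists of finite sets $E\subseteq L$,
$A\subseteq E\times J$, $U\subseteq T$, $G\subseteq\cH$, and a function $n$
from the disjoint union of $A$, $E\times U$ and $U\times G$ into $\omega$. We
require that $y^p_t\models_{n(t,K)}K$ for $t\in U$ and $K\in G$, where
\[y^p_t=\bigcup\big\{(x^\eta_{i,t})^{[\max(n(\eta,i),n(\eta,t))]}:
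(\eta,i)\in A,\ \eta\in L_t\big\}.\]

\noindent{\bf The order} is extension of all the data.
\smallskip

Every term of this union is almost included in the thin real $z_t$. Hence we
may add a point to $E$, $A$, $U$ or $G$, taking the new values of $n$ large. Take a
filter meeting these dense sets, and let $y_t$ be the union of the $y^p_t$ over
the filter. Each $y_t$ is thin, as the intervals $I_k$ are finite. Lemma
\ref{system}, applied to the functions $n(\eta,\cdot)$, gives the covers
$x_\eta$. Again it remains to check the ccc.

For each condition choose $N$ such that, for all $t\in U$ and $K\in G$,
\begin{itemize}
\item $z_t\models_N K$,
\item $(x^\eta_{i,t})^{[N]}\subseteq z_t$ if $(\eta,i)\in A$ and $\eta\in L_t$,
\item $c_F\cup(z_t\cap c_{E\cap L_t})\models_N K$ for every $F\subseteq E$ for
which this set is thin.
\end{itemize}
Among $\aleph_1$ conditions we find $p,p'$ with the same $N$ and an isomorphism
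between them which fixes their common points and preserves
\begin{itemize}
\item the projection $A\longrightarrow E$, the relation $\eta\in L_t$, the
function $n$ and the sets $x^\eta_{i,t}\rest N$,
\item for $(\eta,i)\in A$ with $\eta\in E\cap E'$, the $\sim_N$--class of $i$ in
the array $x^\eta$.
\end{itemize}
Choose $M\geq N$ such that $(x^\eta_{i,t})^{[M]}\subseteq z_t$ for all
$(\eta,i)\in A\cup A'$ and $t\in U\cup U'$ with $\eta\in L_t$. Let $q$ be the
union of $p$ and $p'$, with the undefined values $n(\eta,t)$ set to $M$. Choose
the undefined values $n(t,K)$ so large that their requirements hold. By
symmetry it suffices to check that $y^q_t(k)\in K_k$ for $t\in U$, $K\in G$ and
$k\geq n(t,K)$.

If $t\in U'$, then $y^q_t=y^p_t\cup y^{p'}_t$. For $k<N$ we have
$y^q_t(k)=y^p_t(k)$, and for $k\geq N$ we have $y^q_t(k)\subseteq z_t(k)$.

Let $t\notin U'$, and let $t'\neq t$ be its image under the isomorphism. Put
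$F=E\cap E'\cap L_t$, so $F\subseteq L_t\cap L_{t'}$. Below $I_M$ the only
additional terms of $y^q_t$ come from pairs $(\eta,i')\in A'$ with $\eta\in F$.
\begin{itemize}
\item If $k<N$, such a term agrees on $I_k$ with the term of the corresponding
pair $(\eta,i)\in A$. So $y^q_t(k)=y^p_t(k)$.
\item If $N\leq k<M$, then $y^q_t(k)\subseteq c_F\cup(z_t\cap c_{E\cap L_t})$,
and we use (iii) and the choice of $N$.
\item If $k\geq M$, then $y^q_t(k)\subseteq z_t(k)$.
\end{itemize}
Thus $q$ is a common extension.
\end{proof}

\begin{proposition}
\label{cover}
Let $\langle B_\eta:\eta<\kappa\rangle$ be an increasing sequence of families of
reals, each of size $<\theta$. Let $|\cH|<\theta$, and assume that each $B_\eta$
has an $\cH$--thin cover. Then $\bigcup_{\eta<\kappa}B_\eta$ has an
$\cH$--thin cover.
\end{proposition}

\begin{proof}
For an $\cH$--thin real $e$, let $\cH/e$ consist of the constraints
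\[\big\langle\{s\subseteq I_k:s=\emptyset\mbox{ or }s\cup e(k)\in K_k\}:
k<\omega\big\rangle\qquad(K\in\cH).\]
Then $x$ is $\cH/e$--thin if and only if $x\cup e$ is $\cH$--thin. The first
two statements below are proved for every $\cH$ satisfying our assumptions.

\begin{enumerate}
\item[$(\circledast)_1$] For each $\xi<\kappa$ there are covers $d_\xi$ of
$B_\xi$ and $e_{\xi,\zeta}$ of $B_\zeta$ ($\zeta<\kappa$) such that all the
sets $d_\xi\cup e_{\xi,\zeta}$ are thin.
\end{enumerate}
[Why? Let $c_\zeta$ be a thin cover of $B_\zeta$. Apply Lemma \ref{comb} with
$L=2\times[\xi,\kappa)$. To $(0,\zeta)$ assign the family $B_\zeta$ and the
cover $c_\zeta$. To $(1,\varepsilon)$ assign the family $B_\xi$ and the cover
$c_\varepsilon$. Let $T$ consist of the pairs $t=(\zeta,\varepsilon)$ with
$\xi\leq\zeta\leq\varepsilon<\kappa$, and put
$L_t=\{(0,\zeta),(1,\varepsilon)\}$, $z_t=c_\zeta\cap c_\varepsilon$. Clause
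(iii) holds since $|F|\leq1$ there. We get covers $e_{\xi,\zeta}$ of $B_\zeta$
and $d^\varepsilon$ of $B_\xi$ such that $e_{\xi,\zeta}\cup d^\varepsilon$ is
thin for $\xi\leq\zeta\leq\varepsilon$. For $\zeta<\xi$ put
$e_{\xi,\zeta}=e_{\xi,\xi}$. As $\kappa>\aleph_1$, the reals $d^\varepsilon$
verify the hypothesis of Lemma \ref{split} for $B_\xi$ and
$\bigcup_{\zeta<\kappa}\cH/e_{\xi,\zeta}$. This gives $d_\xi$.]

\begin{enumerate}
\item[$(\circledast)_2$] There are covers $x_\eta$ of $B_\eta$ such that all
the sets $x_\eta\cup x_\zeta$ are thin.
\end{enumerate}
[Why? Apply Lemma \ref{comb} with $L=\kappa$, the covers $d_\eta$, and
$T=[\kappa]^2$. For $t=\{\eta,\zeta\}$ put $L_t=t$ and
$z_t=(d_\eta\cap e_{\zeta,\eta})\cup(d_\zeta\cap e_{\eta,\zeta})$. Clause (iii)
holds because $d_\eta\cup z_t\subseteq d_\eta\cup e_{\eta,\zeta}$, and
symmetrically for $\zeta$.]

\begin{enumerate}
\item[$(\circledast)_3$] There are covers $c_\eta$ of $B_\eta$ all of whose
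finite unions are thin.
\end{enumerate}
[Why? Let $\cH_0=\cH$. Given $\cH_m$, take covers $x^m_\eta$ by
$(\circledast)_2$ for $\cH_m$, and let
$\cH_{m+1}=\bigcup_{\eta<\kappa}\cH_m/x^m_\eta$. The reals $x^m_\zeta$ are
$\cH_{m+1}$--thin, so the construction continues. By induction, every set
$x^0_{\eta_0}\cup\ldots\cup x^m_{\eta_m}$ is $\cH$--thin. Finite intersections
of covers are covers, so Lemma \ref{split}, with countably many constraints,
gives a cover $c_\eta$ of $B_\eta$ such that $c_\eta\subseteq^* x^m_\eta$ for
all $m$.]
\medskip

Apply Lemma \ref{comb} once more, with $L=T=\kappa$, the covers from
$(\circledast)_3$, $L_\delta=\delta+1$ and $z_\delta=c_\delta$. We get covers
$x_\eta$ of $B_\eta$ and thin reals $y_\delta$ with
$x_\eta\subseteq^* y_\delta$ for $\eta\leq\delta$. Thus any $\aleph_1$ of the
$x_\eta$ have a thin cover. By Lemma \ref{split}, so does
$\{x_\eta:\eta<\kappa\}$.
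\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Since $\gm\leq\gp$ and $\gp$ is regular (see \cite[21K]{Fre}), we have
$\theta<\gp\leq2^{\aleph_0}$. By Bell's theorem \cite{Bell},
${\bf MA}_\theta$ holds for $\sigma$--centered forcing notions. To contradict
$\gm=\theta$ it therefore suffices to show that every ccc forcing notion $\bbP$
of size $\theta$ is $\sigma$--centered (compare \cite{TV}).

Write $\bbP$ as an increasing union of sets $P_\varepsilon$
($\varepsilon<\kappa$) of size $<\theta$. Every subset of $\bbP$ of size $<\gm$
is a countable union of centered sets, by Martin's Axiom for the finite
support power $\bbP^\omega$. Apply this to a choice of upper bounds for the
finite centered subsets of $P_\varepsilon$. We get a coloring $f_\varepsilon$
of these subsets by integers such that any finite union of sets of the same
color is centered.

We now code $\bbP$ by reals, using the following forcing notion $\bbR$.

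\noindent{\bf A condition} $r$ consists of $n<\omega$, the first $n$ terms of
an interval partition $\langle I_k\rangle$ and of a constraint $K$, a finite
$D\subseteq\bbP$, sets $b_p\subseteq\bigcup_{k<n}I_k$ for $p\in D$, and a
finite partial function $m$ from $\{(p,\varepsilon):p\in D\cap P_\varepsilon\}$
into $n+1$. We require that
\begin{enumerate}
\item[(a)] $b_p(k)\in K_k$ for $p\in D$ and $k<n$,
\item[(b)] $\bigcup\{b_p(k):m(p,\varepsilon)\leq k\}\in K_k$ for
$\varepsilon<\kappa$ and $k<n$,
\item[(c)] every non--centered $e\subseteq D$ is {\em marked}, that is,
$\bigcup_{p\in e}b_p(k)\notin K_k$ for some $k<n$.
\end{enumerate}

\noindent{\bf The order} is extension of all the data, with the sets $b_p$
end--extended.
\smallskip

Put $D_\varepsilon=\{p:(p,\varepsilon)\in\dom(m)\}$. A non--centered set $e$
included in no $D_\varepsilon$ can be marked without violating (a) or (b). To
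do so, add an interval $I_k$ of size $|e|$ and let $K_k$ consist of its proper
subsets. Give the members of $e$ distinct singletons in $I_k$, and give the
other members of $D$ the empty set. Hence any point can be added to $D$. We can
also increase $n$, and add a pair $(p,\varepsilon)$ to $\dom(m)$ with value
$n$.

To see that $\bbR$ is $\sigma$--centered, regard $\bbP$ and $\kappa$ as
disjoint subsets of ${}^\omega2$. For a condition $r$, choose $\ell$ such that
restriction to $\ell$ is injective on the points mentioned in $r$. The
{\em type\/} of $r$ consists of $\ell$, the image of $r$ under this restriction,
and the colors $f_\varepsilon(e)$ of the centered sets
$e\subseteq D_\varepsilon$ for the $\varepsilon$ mentioned in $r$, indexed by
the images of $e$ and $\varepsilon$. There are countably many types.

The union of finitely many conditions of one type satisfies (a) and (b).
Suppose that an unmarked set $e$ is included in $D_\varepsilon$ of this union.
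For each of the given conditions $r$ which mentions $\varepsilon$, let
$e_r\subseteq D^r_\varepsilon$ have the same image as $e$. The sets $e_r$ are
unmarked, hence centered, and they have the same color. Their union includes
$e$, so $e$ is centered. Thus all remaining non--centered sets can be marked,
one at a time, and we get a common extension.

By Bell's theorem we obtain an interval partition, a constraint $K$ and reals
$b_p$ ($p\in\bbP$) such that $b_p\models_0K$ and every finite non--centered set
is marked. By (b), the real
$\bigcup_{p\in P_\varepsilon}b_p^{[m(p,\varepsilon)]}$ is a $\{K\}$--thin cover
of $\{b_p:p\in P_\varepsilon\}$. By Proposition \ref{cover} there are $N$ and a
cover $x$ of $\{b_p:p\in\bbP\}$ with $x\models_N K$.

For $p\in\bbP$ choose $n_p\geq N$ with $b_p^{[n_p]}\subseteq x$. A finite set on
which the pair $(n_p,b_p\rest n_p)$ is constant is unmarked, so it is centered.
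Hence $\bbP$ is $\sigma$--centered.
\end{proof}

\begin{corollary}
\label{main}
Assume that $\aleph_1<\cf(\theta)<\theta=\theta^{\aleph_0}$ and
$2^\theta=\theta^+$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some ccc forcing notion forces $\gm=\theta$.
\item[(b)] $\mt(\mu)>\theta$ for unboundedly many $\mu<\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{nec} and Proposition \ref{meet}(1) show that (a) implies (b).
Theorem \ref{force} with $\lambda=\theta^+$ gives the converse.
\end{proof}

\begin{remark}
The assumption $2^\theta=\theta^+$ can be forced without adding
$\theta$--sequences, and this preserves both (b) and
$\theta^{\aleph_0}=\theta$. So by Remark \ref{pcf}, the consistency of
$\aleph_1<\cf(\gm)<\gm$ follows from that of the following statement: there is
an increasing $\omega_2$--sequence of singular cardinals of cofinality
$\aleph_1$, with limit $\theta=\theta^{\aleph_0}$, each of which carries a
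scale of length $\theta^+$ modulo the bounded ideal on $\omega_1$. We leave
open whether this statement is consistent.
\end{remark}

\end{document}
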